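\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\coz}{\co_{\fz}}
\newcommand{\Dcan}{D_{\rm can}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Pointed convex hulls of adjoint orbits:\\
an elementary proof of the Neeb--Oeh characterization}
\author{Claude}
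\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $x$ be an element of an admissible Lie algebra. The Characterization
Theorem of Neeb and Oeh uses a quadratic map with values in the center to
decide whether the closed convex hull of the adjoint orbit of $x$, or the
closed convex cone generated by it, contains an affine line. We give a short
proof of the full theorem from elementary convexity and Cartan's criterion.
The theory of orbits in hermitian Lie algebras, on which the original proof
depends, is replaced by the inequality between the norm and the spectral
radius of an operator.

We also give a direct proof, free of classification, of their theorem that a
nilpotent element whose orbit has a pointed convex hull has degree one in a
$5$-grading.
\end{abstract}

\section{Introduction}
\label{sec:1}

Invariant convex cones in a finite dimensional real Lie algebra $\g$ describe
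invariant orderings of Lie groups and positivity conditions in unitary
representations (\cite{Vin80,HHL89,Ne00}). The important ones are those
containing no affine line, and a closed convex set with this property is
called {\it pointed}. To decide whether a given $x\in\g$ lies in a pointed
invariant set, or cone, one has to examine the smallest candidates. In terms of
the adjoint orbit $\cO_x=\Inn(\g)x$, these are
\begin{itemize}
\item the closed convex set $\co(x):=\overline{\conv}(\cO_x)$, and
\item the closed convex cone $C_x:=\overline{\R_+\co(x)}$.
\end{itemize}

Neeb and Oeh \cite{NO22} solved this problem for {\it admissible} Lie algebras,
that is, for Lie algebras spanned by a pointed invariant closed convex set
(see \cite{Ne94,Ne00} for their structure and \cite{Ne26} for a recent
application). Such an algebra is a sum $\g=\fz\oplus V\oplus\fl$ of its center
$\fz$, a reductive subalgebra $\fl$, and an $\fl$-module $V$ with
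$[V,V]\subseteq\fz$. The central component of $e^{\ad v}x$ is a polynomial
$H_x(v)$ of degree at most two in $v\in V$. Let $\coz(x)$ be the closed convex
hull of its values. For $\fl$ acting faithfully on $V$, the Characterization
Theorem \cite[Thm.~3.20]{NO22} says that $\co(x)$ is pointed exactly when
$\coz(x)$ is. The same criterion applies to $C_x$, except that, for $x$ with
nilpotent $\fl$-component, $\coz(x)$ has to lie in a pointed cone.

The only earlier proof we know is the original one. Its deepest step is to
separate the orbit of a non-nilpotent element of a pointed invariant cone in
$\fl$ from the origin (\cite[Lemma~3.13]{NO22}). This is done by passing to
simple hermitian ideals and to Jordan components. It uses Jacobson--Morozov
parabolics, a theorem on nilpotent elements in invariant cones
(\cite[Thm.~III.9]{HNO94}), the Borel--Harish-Chandra theorem on closed orbits,
and a convexity theorem for coadjoint orbits
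(\cite[Prop.~VIII.1.25]{Ne00}).

In Section~\ref{sec:3} we prove the Characterization Theorem~\ref{thm:char}
without any of these tools. Two observations take their place.
\begin{itemize}
\item On a pointed cone, some linear functional dominates $\|\ad y\|$, and
hence the spectral radius of $\ad y$. The spectral radius is constant on
orbits, so this functional provides the separation
(Lemma~\ref{lem:spectral}).
\item An element $y$ is determined by the polynomial $H_y$. For every pointed
closed convex set $K\subseteq\fz$, the condition $H_y(V)\subseteq K$ therefore
defines a pointed invariant subset of $\g$ (Lemma~\ref{lem:WK}). This treats
$\co(x)$ and $C_x$ at the same time, with no need to conjugate $x$ into
$\fz+\fl$ first.
\end{itemize}
The second observation extends \cite[Lemma~3.16]{NO22} from $\fl$ to $\g$ and
from cones to convex sets. For the necessity of the conditions we keep the
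short arguments of Neeb and Oeh, namely completing the square and passing to
scaling limits. Every argument we borrow from them is given in full.

In Section~\ref{sec:4} we treat the Existence Theorem for affine pairs
\cite[Thm.~4.7]{NO22}. It was deduced from the classification of nilpotent
orbits of convex type in \cite{HNO94} and from results on symplectic modules in
\cite{Oeh20}. We show instead that any eigenvalue forbidden by the theorem
produces an affine line in the orbit. The further results of \cite{NO22}, in
particular those on Euler derivations, are not discussed here. Statement
numbers for \cite{NO22} refer to the arXiv version.

\medskip
\noindent{\bf Notation:}
\begin{itemize}
\item Vector spaces are real and finite dimensional. {\it Cone} means closed
convex cone, and $\R_+=[0,\infty)$. A cone $W$ is pointed if and only if
$W\cap-W=\{0\}$.
\item The {\it recession cone} of a non-empty closed convex set $C$ is
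$\lim(C):=\{d : C+d\subseteq C\}$.
\item {\it Invariant} means invariant under the group $\Inn(\g)$ generated by
$e^{\ad\g}$. The operator $\ad x$ is always taken on $\g$, and $x$ is
{\it nilpotent} if $\ad x$ is.
\item If $h$ acts on $M$, then $M_m(h)$ is its eigenspace for the
eigenvalue~$m$.
\end{itemize}

\tableofcontents

\section{Admissible Lie algebras}
\label{sec:2}

We fix the setting of the theorem and record two consequences of it: a
description of the orbits, and a scaling property of nilpotent elements.

\begin{defn} (Spindler algebras; \cite{Sp88})
Given a Lie algebra $\fl$, an $\fl$-module $V$, a trivial module $\fz$ and an
invariant alternating bilinear map $\beta\colon V\times V\to\fz$, the Lie
algebra $\g(\fl,V,\fz,\beta)$ is the space $\fz\oplus V\oplus\fl$ in which $\fz$
is central, $\fl$ is a subalgebra, and
\[ [a,v]=a.v,\qquad [v,w]=\beta(v,w)\qquad\text{for } a\in\fl,\ v,w\in V. \]
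We write its elements as $x=x_\fz+x_V+x_\fl$, and put $p_\fz(x):=x_\fz$ and
$p_\fl(x):=x_\fl$.
\end{defn}

Every admissible Lie algebra has a presentation $\g=\g(\fl,V,\fz,\beta)$ with
the following properties, among others
(\cite[p.~293, Thms.~VII.2.26, VIII.2.7]{Ne00}):
\begin{itemize}
\item[(A1)] $\fz$ is the center of $\g$.
\item[(A2)] $\fl$ is reductive and, for every $c$ in the center of $\fl$, the
operator $\ad c$ is semisimple with purely imaginary spectrum.
\item[(A3)] For some $f\in\fz^*$, the form $\omega:=f\circ\beta$ on $V$ is
non-degenerate.
\end{itemize}
The theorems of Neeb and Oeh are stated for such a presentation
(\cite[Thm.~2.5]{NO22}), so (A1)--(A3) belong to their hypotheses. We assume
these three properties from now on, and make no other use of admissibility.

\begin{defn}
The {\it Hamiltonian function} of $x\in\g$ is the map $H_x\colon V\to\fz$,
\[ H_x(v):=x_\fz+[v,x_V]+\tfrac12[v,[v,x_\fl]]
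 =x_\fz+\beta(v,x_V)+\tfrac12\beta(x_\fl.v,v). \]
We put $\coz(x):=\overline{\conv}(H_x(V))$.
\end{defn}

For $v\in V$ we have $(\ad v)^3=0$, and the exponential series gives
\begin{equation}\label{eq:conj}
 e^{\ad v}x=H_x(v)+(x_V-x_\fl.v)+x_\fl .
\end{equation}
Let $L$ be the group generated by $e^{\ad\fl}$. Since $\ad\g$ is the sum of the
subalgebra $\ad\fl$ and the abelian ideal $\ad V$, we have
$\Inn(\g)=Le^{\ad V}$. The group $L$ fixes $\fz$ pointwise and preserves $V$
and $\fl$. Therefore
\begin{equation}\label{eq:proj}
 p_\fz(\cO_x)=H_x(V)\qquad\text{and}\qquad
 p_\fl(\cO_x)=Lx_\fl\subseteq\cO_{x_\fl}.
\end{equation}
In particular, $\coz(x)$ depends only on the orbit of $x$.

We shall twice use the following fact from linear algebra. If an operator $A$
on a space $E$ is skew with respect to a non-degenerate symmetric or
alternating form, then
\begin{equation}\label{eq:perp}
 A(E)=(\ker A)^\perp .
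\end{equation}
Indeed, skewness gives the inclusion $\subseteq$, and the dimensions agree.
The first application is the usual opening step in the proof of the
Jacobson--Morozov Theorem.

\begin{lem}\label{lem:scale}
If $a\in\fl$ is nilpotent, then $[h,a]=a$ for some $h\in\fl$.
\end{lem}

\begin{proof}
Consider the invariant form $\kappa(b,c):=\tr(\ad b\ad c)$ on $\fl$. Its
radical $\fr$ is an ideal of $\fl$ which is solvable by Cartan's criterion,
hence central in the reductive algebra $\fl$. For $c\in\fr$, the relation
$\tr((\ad c)^2)=0$ and (A2) give $\ad c=0$, so $c=0$ by (A1). Thus $\kappa$ is
non-degenerate.

If $b\in\fl$ commutes with $a$, then $\ad a\ad b$ is nilpotent, so
$\kappa(a,b)=0$. Now \eqref{eq:perp}, applied to $\ad a|_\fl$, yields
$a\in[a,\fl]$.
\end{proof}

\begin{rem}
The lemma shows that a nilpotent $a\in\fl$ lies in $[\fl,\fl]$. Conversely,
nilpotent elements of a semisimple Lie algebra act nilpotently on every finite
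dimensional module. So for $a\in\fl$ our terminology agrees with the other
common one, that $a$ be a nilpotent element of $[\fl,\fl]$.
\end{rem}

\section{Pointed hulls of adjoint orbits}
\label{sec:3}

In Subsection~\ref{subsec:3.1} we draw three consequences from pointedness.
In Subsection~\ref{subsec:3.2} we construct pointed invariant sets and prove
the theorem. The elementary facts on convex sets that we need are proved in
Appendix~\ref{app:a}.

\subsection{Consequences of pointedness}
\label{subsec:3.1}

The first two lemmas hold in every Lie algebra. We begin with a convex version
of the classical remark that an adjoint orbit accumulating at $0$ is nilpotent.

\begin{lem}\label{lem:spectral} {\rm(Separation Lemma)}
Suppose that $a\in\g$ is not nilpotent and that $\cO_a$ lies in a pointed cone
$W$. Then some $\lambda\in\g^*$ satisfies $\lambda\geq1$ on $\cO_a$.
\end{lem}

\begin{proof}
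Fix a euclidean norm on $\g$ and choose $\mu\in\g^*$ positive on
$W\setminus\{0\}$ (Lemma~\ref{lem:convex}(c)). The unit vectors in $W$ form a
compact set, so after rescaling $\mu$ we have $\mu(y)\geq\|\ad y\|$ for all
$y\in W$. Let $r>0$ be the spectral radius of $\ad a$. For $y\in\cO_a$, the
operator $\ad y$ is conjugate to $\ad a$, so that
\[ \mu(y)\geq\|\ad y\|\geq r. \]
Put $\lambda:=\mu/r$.
\end{proof}

The next lemma is a standard device in the theory of invariant cones
(cf.\ \cite[Lemma~2.7]{NO22}).

\begin{lem}\label{lem:line}
If $\co(x)$ is pointed and $[y,[y,x]]=0$, then $[y,x]=0$.
\end{lem}

\begin{proof}
The orbit of $x$ contains $e^{\R\ad y}x=x+\R[y,x]$.
\end{proof}

It allows us to complete the square in $H_x$. This step, including its proof,
is due to Neeb and Oeh (\cite[Thm.~3.2, Lemma~3.6]{NO22}).

\begin{lem}\label{lem:square} {\rm(Completing the square)}
Suppose that $\co(x)$ is pointed, and put $a:=x_\fl$ and $K:=\coz(a)$. Then $K$
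is a pointed cone contained in $\lim(\co(x))$, and there exists $z\in\fz$ with
\[ z+a\in\cO_x\qquad\text{and}\qquad\coz(x)=z+K. \]
\end{lem}

\begin{proof}
As $H_a(tv)=t^2H_a(v)$, the set $K$ is a cone. By \eqref{eq:conj},
\[ H_a(v)=\lim_{n\to\infty}n^{-2}e^{n\ad v}x\qquad\text{for } v\in V. \]
Hence $K$ lies in the pointed cone $\lim(\co(x))$
(Lemma~\ref{lem:convex}(a)).

If $v\in V$ and $a.v=0$, then $[v,x]=\beta(v,x_V)$ is central, so it vanishes
by Lemma~\ref{lem:line}. Thus $x_V$ is $\omega$-orthogonal to the kernel of $a$
on $V$, and \eqref{eq:perp} provides $w\in V$ with $x_V=a.w$. By
\eqref{eq:conj}, $e^{\ad w}x=z+a$ for $z:=H_x(w)$. Finally,
$\coz(x)=\coz(z+a)=z+K$.
\end{proof}

\subsection{Proof of the Characterization Theorem}
\label{subsec:3.2}

For a closed convex set $K\subseteq\fz$, we define
\[ W_K:=\{y\in\g : H_y(V)\subseteq K\}
 =\{y\in\g : p_\fz(\cO_y)\subseteq K\}. \]
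This set is closed, convex and invariant, and it is a cone if $K$ is. The model
is the familiar cone of non-negative polynomials of degree at most two on a
symplectic vector space, where $\fz=\R$ and $K=\R_+$.

\begin{lem}\label{lem:WK}
If $\fl$ acts faithfully on $V$ and $K$ is pointed, then $W_K$ is pointed.
\end{lem}

\begin{proof}
Let $y+\R d\subseteq W_K$. Then $H_y(v)+\R H_d(v)\subseteq K$ for every
$v\in V$, so $H_d=0$. Its homogeneous parts vanish separately, whence
\[ d_\fz=0,\qquad \omega(v,d_V)=0,\qquad \omega(d_\fl.v,v)=0
 \qquad\text{for all } v\in V. \]
The bilinear form $\omega(d_\fl.v,w)$ is symmetric because $\omega$ is
invariant and alternating, so it vanishes by polarization. Now (A3) gives
$d_V=0$ and $d_\fl.V=\{0\}$. By faithfulness, $d=0$.
\end{proof}

\begin{thm}\label{thm:char}
{\rm(Characterization Theorem; \cite[Thm.~3.20]{NO22})}
Suppose that $\g=\g(\fl,V,\fz,\beta)$ is admissible and that $\fl$ acts
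faithfully on $V$. For every $x\in\g$, the following hold:
\begin{itemize}
\item[\rm(a)] The set $\co(x)$ is pointed exactly when $\coz(x)$ is pointed.
\item[\rm(b)] The cone $C_x$ is pointed exactly when $\coz(x)$ is pointed and,
in case $x_\fl$ is nilpotent, lies in a pointed cone.
\end{itemize}
\end{thm}

\begin{proof}
(a) If $\coz(x)$ is pointed, then so is $\co(x)\subseteq W_{\coz(x)}$, by
Lemma~\ref{lem:WK}. If $\co(x)$ is pointed, then $\coz(x)$ is a translate of a
pointed cone, by Lemma~\ref{lem:square}.

\smallskip\noindent
(b) In view of (a), both conditions imply that $\co(x)$ is pointed. We
therefore assume this, and take $a=x_\fl$, $z$ and $K$ from
Lemma~\ref{lem:square}.
\begin{itemize}
\item Suppose that $a$ is not nilpotent. We must show that $C_x$ is pointed.
The orbit $\cO_a$ lies in the pointed cone $W_K$, so Lemma~\ref{lem:spectral}
provides $\lambda\in\g^*$ with $\lambda\geq1$ on $\cO_a$. By \eqref{eq:proj},
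$\lambda\circ p_\fl\geq1$ on $\cO_x$, hence on the pointed set $\co(x)$. Thus
$C_x$ is pointed by Lemma~\ref{lem:convex}(b).

\item Suppose that $a$ is nilpotent. We must show that $C_x$ is pointed if and
only if $\coz(x)$ lies in a pointed cone $P\subseteq\fz$. If $P$ exists, then
$C_x\subseteq W_P$ is pointed by Lemma~\ref{lem:WK}. For the converse, choose
$h\in\fl$ with $[h,a]=a$ (Lemma~\ref{lem:scale}). Then
$z+e^{-t}a=e^{-t\ad h}(z+a)\in\cO_x$, and $t\to\infty$ gives $z\in\co(x)$. As
$K\subseteq\lim(\co(x))$, we obtain
\[ \coz(x)=z+K\subseteq\co(x)\subseteq C_x. \]
So if $C_x$ is pointed, we may take $P:=C_x\cap\fz$. \qedhere
\end{itemize}
\end{proof}

\begin{rem}
The proof explains the two cases in (b). If $\co(x)$ is pointed, then
\[ \co(x)\cap\fz=
\begin{cases}
\coz(x)&\text{if $x_\fl$ is nilpotent,}\\
\emptyset&\text{otherwise.}
\end{cases} \]
In the first case the remaining inclusion follows from
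$p_\fz(\co(x))\subseteq\coz(x)$. In the second, $\lambda\circ p_\fl$ vanishes on
$\fz$ and is positive on $\co(x)$.
\end{rem}

\section{Affine pairs and $5$-gradings}
\label{sec:4}

In this section the action of $\fl$ on $V$ need not be faithful. Assigning the
degrees $1,\frac12,0$ to $\fz,V,\fl$ defines a grading of $\g$, and hence a
derivation
\[ \Dcan x:=x_\fz+\tfrac12x_V. \]
Suppose that $x$ lies in a pointed invariant cone $W$ and that a derivation $D$
satisfies $Dx=x$ and $e^{\R D}W=W$. In the terminology of \cite{NO22}, $(x,D)$
is then an {\it affine pair} in $\g\rtimes\R D$. The following theorem produces
such derivations with at most five eigenvalues. We obtain it by applying
Lemma~\ref{lem:line} twice.

\begin{thm}\label{thm:exist}
{\rm(Existence Theorem; \cite[Thm.~4.7]{NO22})}
Suppose that $\g=\g(\fl,V,\fz,\beta)$ is admissible, that $x\in\fz+\fl$ is
nilpotent, and that $\co(x)$ is pointed. Then some diagonalizable derivation
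$D\in\Dcan+\ad\g$ satisfies
\[ Dx=x\qquad\text{and}\qquad\Spec(D)\subseteq\{0,\pm\tfrac12,\pm1\}. \]
Moreover, $e^{\R D}W=W$ whenever $W$ is generated, as an invariant cone, by
$W\cap\fl$ and a cone $W_\fz\subseteq\fz$.
\end{thm}

\begin{proof}
The element $a:=x_\fl$ is nilpotent and $\co(a)=\co(x)-x_\fz$ is pointed. By
Lemma~\ref{lem:scale}, $a$ lies in the semisimple algebra $\fs:=[\fl,\fl]$.
Choose $h\in\fs$ as in Theorem~\ref{thm:JM}, which we apply to the modules $\g$
and $V$.
\begin{itemize}
\item Suppose that the largest eigenvalue $m$ of $\ad h$ exceeds $1$. Then
there exists $y\in\g_{m-1}(h)$ with $[y,a]\neq0$. As $2m-1>m$, we have
$[y,[y,a]]\in\g_{2m-1}(h)=\{0\}$, contrary to Lemma~\ref{lem:line}.
\item Suppose that $1$ is an eigenvalue of $h$ on $V$. Then there exists
$y\in V_0(h)$ with $[y,a]\neq0$. Now $[y,[y,a]]\in\fz\cap\g_1(h)=\{0\}$, again
contrary to Lemma~\ref{lem:line}.
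\end{itemize}
The spectra of $h$ on $\g$ and on $V$ are symmetric subsets of $\frac12\Z$, so
\[ \Spec(\ad h)\subseteq\{0,\pm\tfrac12,\pm1\}\qquad\text{and}\qquad
 \Spec(\ad h|_V)\subseteq\{0,\pm\tfrac12\}. \]
The derivation $D:=\Dcan+\ad h$ acts as $1$ on $\fz$, as $\frac12+\ad h$ on
$V$, and as $\ad h$ on $\fl$. It is therefore diagonalizable with spectrum as
asserted, and $Dx=x_\fz+[h,a]=x$.

The automorphism $e^{t\Dcan}$ normalizes $\Inn(\g)$, fixes $W\cap\fl$ pointwise
and maps $W_\fz$ onto itself, so it maps $W$ onto itself. Since $\Dcan$
commutes with $\ad h$, the same holds for $e^{tD}=e^{t\Dcan}e^{t\ad h}$.
\end{proof}

\appendix

\section{Facts on convex sets}
\label{app:a}

The following facts are standard (cf.\ \cite[\S V.1]{Ne00}, and
\cite[Lemma~A.2]{NO22} for (b)).

\begin{lem}\label{lem:convex}
Let $C$ be a non-empty pointed closed convex subset of a vector space $E$.
\begin{itemize}
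\item[\rm(a)] $\lim(C)$ is a pointed cone. It contains every limit
$d=\lim_n t_nc_n$ with $c_n\in C$, $t_n\geq0$ and $t_n\to0$.
\item[\rm(b)] If some $\mu\in E^*$ satisfies $\mu\geq1$ on $C$, then the cone
$\overline{\R_+C}$ is pointed.
\item[\rm(c)] If $C$ is a cone, then some $\mu\in E^*$ is positive on
$C\setminus\{0\}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The set $\lim(C)=\bigcap_{c\in C}(C-c)$ is closed, convex and pointed. It
contains $0$ and is stable under addition, so it is a cone. For $c\in C$, we
have $c+d=\lim_n\big((1-t_n)c+t_nc_n\big)\in C$.

\noindent
(b) Let $\pm d\in\overline{\R_+C}$, so that $\mu(d)=0$. Write
$d=\lim_n t_nc_n$ with $t_n\geq0$ and $c_n\in C$. Then
$t_n\leq\mu(t_nc_n)\to0$, so $d\in\lim(C)$ by (a). Likewise $-d\in\lim(C)$, and
thus $d=0$.

\noindent
(c) By the separation theorem, a vector annihilated by all functionals that
are non-negative on $C$ lies in $C\cap-C=\{0\}$. These functionals therefore
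include a basis of $E^*$. Let $\mu$ be the sum of such a basis.
\end{proof}

\section{Facts on $\mathfrak{sl}_2$-triples}
\label{app:b}

The following textbook result is used only in Section~\ref{sec:4}. For
$a\neq0$, it combines the Jacobson--Morozov Theorem
(\cite[Ch.~VIII, \S11, Prop.~2]{Bo90}) with the description of the finite
dimensional $\mathfrak{sl}_2$-modules (\cite[Ch.~VIII, \S1]{Bo90}), where $2h$
is the semisimple member of the triple. For $a=0$, one takes $h=0$.

\begin{thm}\label{thm:JM}
Let $a$ be a nilpotent element of a real semisimple Lie algebra $\fs$. Then
there exists $h\in\fs$ with $[h,a]=a$ such that, on every finite dimensional
$\fs$-module $M$,
\begin{itemize}
\item[\rm(a)] $h$ is diagonalizable, and its spectrum is a subset of
$\frac12\Z$ that is symmetric about $0$;
\item[\rm(b)] $a.M_{m-1}(h)=M_m(h)$ for every $m>0$.
\end{itemize}
\end{thm}

\begin{thebibliography}{HNO94}

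\bibitem[Bo90]{Bo90} Bourbaki, N., ``Groupes et alg\`ebres de Lie, Chapitres 7
et 8,'' Masson, Paris, 1990.

\bibitem[HHL89]{HHL89} Hilgert, J., K.~H.~Hofmann, and J.~D.~Lawson, ``Lie
Groups, Convex Cones, and Semigroups,'' Oxford University Press, 1989.

\bibitem[HNO94]{HNO94} Hilgert, J., K.-H.~Neeb, and B.~\O rsted, {\it The
geometry of nilpotent coadjoint orbits of convex type in hermitian Lie
algebras}, J. Lie Theory {\bf 4}:2 (1994), 185--235.

\bibitem[Ne94]{Ne94} Neeb, K.-H., {\it The classification of Lie algebras with
invariant cones}, J. Lie Theory {\bf 4}:2 (1994), 139--184.

\bibitem[Ne00]{Ne00} Neeb, K.-H., ``Holomorphy and Convexity in Lie Theory,''
Expositions in Mathematics {\bf 28}, de Gruyter, Berlin, 2000.

\bibitem[Ne26]{Ne26} Neeb, K.-H., {\it A classification of coadjoint orbits
carrying Gibbs ensembles}, arXiv:2601.04934.

\bibitem[NO22]{NO22} Neeb, K.-H., and D.~Oeh, {\it Elements in pointed
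invariant cones in Lie algebras and corresponding affine pairs}, Bull. Iranian
Math. Soc. {\bf 48} (2022), 295--330; arXiv:2110.07297.

\bibitem[Oeh20]{Oeh20} Oeh, D., {\it Lie wedges of endomorphism semigroups of
standard subspaces in admissible Lie algebras}, arXiv:2007.13445.

\bibitem[Sp88]{Sp88} Spindler, K., ``Invariante Kegel in Liealgebren,''
Mitt. Math. Sem. Gie\ss en {\bf 188}, 1988.

\bibitem[Vin80]{Vin80} Vinberg, E.~B., {\it Invariant convex cones and
orderings in Lie groups}, Funct. Anal. Appl. {\bf 14} (1980), 1--10.

\end{thebibliography}

\end{document}
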